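\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}

\begin{document}

\title{On decoherence induced by a spin chain: the optimal initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $R$ central spins dephased by an XY chain of $N$ spins with Dzyaloshinskii--Moriya interaction, and we optimize their coherence over the initial state of the chain. We first determine all the states that cause no decoherence. None lies in the symmetry sector of the two usual preparations, the ground state and the vacuum. In that sector, for almost all parameters, we prove that the largest long-time mean of the squared decoherence factor is asymptotically $c^2(1+c)^2/4$, where $c$ is an explicit overlap of two eigenstates. The relative error vanishes as $N\to\infty$ at fixed coupling, including at the critical point. It also vanishes, uniformly in $N$, at strong coupling and at weak noncritical coupling. The optimum is reached by a cat state of the chain, after a time independent of $N$. This state is exponentially better than the ground state, the vacuum, and every other state of the sector that is separable in momentum space. Finally, we obtain the largest mean negativity that a GHZ state can retain.
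\end{abstract}

\maketitle

\section{INTRODUCTION}

An environment that monitors a quantum system suppresses the interference between its pointer states \cite{Zurek}. For pure dephasing, the suppression is measured by a decoherence factor $F(t)$, the overlap between two conditional evolutions of the environment. The same factor governs the loss of quantum correlations (QCs) within the system. It depends on the Hamiltonian and on the state in which the environment is prepared.

Earlier work on this dependence falls into two groups. The first computes $F$ for chosen states of a spin chain. The second asks how an environment should be prepared.

In the first group, the ground state of an Ising or XY chain gives enhanced decoherence near the critical point \cite{Quan,Yuan} and oscillations under a Gaussian envelope at strong coupling \cite{Cucchietti}. The fermionic vacuum was treated in Refs.~\cite{Sun,Hu}, and the long-time statistics of the echo for ground and thermal states in Ref.~\cite{Campos}. Kenfack \emph{et al.} \cite{Kenfack} compared the ground state and the vacuum for $R$ central spins, with a Dzyaloshinskii--Moriya (DM) term in the chain. From a heuristic expansion they concluded that the ground state is better at weak coupling far from criticality, and that the vacuum causes no decoherence at strong coupling.

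In the second group, Landon-Cardinal and MacKenzie \cite{LCM} proved that a perfect preparation exists exactly when the two conditional Hamiltonians share an eigenvector. For the other cases they suggested optimizing either the mean or the worst-case coherence. They treated the latter numerically for an environment of one spin, and left an analytical characterization of the optimal state open. Cat states of a bosonic bath were studied in Ref.~\cite{Dajka}, and preparing a bath by measuring the qubit can reduce later dephasing \cite{Roszak}. We know of no earlier determination of the optimum for a many-body environment when decoherence cannot be avoided.

In this work we ask three questions. Which states of the chain cause no decoherence? What is the best state when those are out of reach? How far from the best are the ground state and the vacuum? Our figure of merit is the long-time mean $C$ of $|F|^2$. The main result is that its maximum over the whole symmetry sector of these two states is
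\begin{equation}\label{main}
C_*=\frac{c^2(1+c)^2}{4}\,[1+o(1)],
\end{equation}
with $c$ given by Eq.~\eqref{cdef} and the error controlled by Theorems \ref{opt} and \ref{thermo}. A version of Theorem \ref{opt} holds for any nonresonant finite environment, integrable or not. Our starting tool is an uncertainty relation of Landau--Pollak type \cite{LP}, and the optimal state is the superposition familiar from Deutsch's entropic uncertainty relation \cite{Deutsch}.

Section~\ref{s2} sets up the model. Section~\ref{s3} solves the optimization and compares the result with the ground state and the vacuum. Section~\ref{s4} treats the QCs, and Sec.~\ref{s5} concludes.

\section{MODEL}\label{s2}

The environment is a periodic chain with $N\ge4$ even and anisotropy $\gamma>0$. In a field $h$ its Hamiltonian is
\begin{equation}
H(h)=-\sum_{l=1}^N\Big[\frac{1+\gamma}{2}\sigma^x_l\sigma^x_{l+1}+\frac{1-\gamma}{2}\sigma^y_l\sigma^y_{l+1}+D(\sigma^x_l\sigma^y_{l+1}-\sigma^y_l\sigma^x_{l+1})\Big]-hM,
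\end{equation}
where $M=\sum_l\sigma^z_l$. As in Ref.~\cite{Kenfack}, the chain and the central spins evolve under $H(\lambda)-\sum_{i=1}^Rg_i\sigma_i^z\otimes M$. The basis state $\ket{x_1\dots x_R}$ of the central spins therefore places the chain in the field $\lambda+\sum_i(-1)^{x_i}g_i$. Let the chain start in a state $\rho$, uncorrelated with the central spins. The matrix element between two basis states with fields $h$ and $h'$ is then multiplied by
\begin{equation}
F(t)=\mathrm{Tr}[\rho\,W(t)],\qquad W(t)=e^{iH(h')t}e^{-iH(h)t}.
\end{equation}
We take $h\ne h'$ and define
\begin{equation}
C(\rho)=\lim_{T\to\infty}\frac1T\int_0^T|F(t)|^2\,dt .
\end{equation}
Since $F$ is linear in $\rho$, both $\sqrt C$ and $C$ are convex in $\rho$.

The Jordan--Wigner and Fourier transformations map the chain to free fermions with occupations $\hat n_k$ \cite{LSM}. For even fermion number, the momenta form pairs $\pm k$, with $k\in(0,\pi)$ an odd multiple of $\pi/N$. For odd fermion number, $k$ is an even multiple of $\pi/N$, and there are also two unpaired modes, $0$ and $\pi$. The parity, the differences $\hat n_k-\hat n_{-k}$ and the unpaired occupations are conserved. We call their joint eigenspaces \emph{sectors}.

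In a given sector a pair is \emph{blocked} if it holds one fermion, and \emph{active} otherwise. An active pair is a pseudospin with Pauli matrices $\bm\tau_k$, where $\tau^z_k=1-\hat n_k-\hat n_{-k}$. If $A$ is the set of active pairs, then
\begin{equation}\label{sector}
H(h)=e_0-hm_0-2\sum_{k\in A}\big[(h-\cos k)\tau_k^z+\gamma\sin k\,\tau_k^x\big],\qquad M=m_0+2\sum_{k\in A}\tau^z_k .
\end{equation}
Here $m_0=0$ for even parity, $m_0=2-2\hat n_0-2\hat n_\pi$ for odd parity, and the number $e_0$ does not depend on $h$. We write
\begin{equation}
h-\cos k=\varepsilon_k(h)\cos\theta_k(h),\qquad \gamma\sin k=\varepsilon_k(h)\sin\theta_k(h),
\end{equation}
with $\varepsilon_k>0$ and $0<\theta_k<\pi$.

The DM term is proportional to $\sum_{k>0}\sin k\,(\hat n_k-\hat n_{-k})$, so it enters only $e_0$ and cancels from $W(t)$. For a given $\rho$, $F(t)$ is thus independent of $D$. The dependence on $D$ reported in Ref.~\cite{Kenfack} disappears once the opposite energy shifts of $k$ and $-k$ are added.

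The \emph{paired sector} is the even sector in which all $N/2$ pairs are active. It contains the vacuum, in which every $\tau^z_k=1$. Its lowest state under $H(\lambda)$ is the ``ground state'' of Ref.~\cite{Kenfack}, and we keep that name, although for large $|D|$ the absolute ground state has blocked pairs \cite{Cao}. The chain cannot leave the paired sector under any time variation of $\lambda,\gamma,D,g_i$, or under any gates and measurements on the central spins. A bound for this sector therefore limits all such methods of preparation.

We now fix eigenbases in a sector. Let $\eta_k=\pm1$ be the sign of $\cos[\theta_k(h)-\theta_k(h')]$, with $\eta_k=1$ if the cosine vanishes. Put
\begin{equation}
\begin{gathered}
\bm u_k=(\sin\theta_k(h),0,\cos\theta_k(h)),\qquad \bm u_k'=\eta_k(\sin\theta_k(h'),0,\cos\theta_k(h')),\\
a_k=\tfrac12(1+\bm u_k\cdot\bm u_k')\ge\tfrac12,\qquad b_k=1-a_k .
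\end{gathered}
\end{equation}
Let $\ket0_k,\ket1_k$ point along $\pm\bm u_k$, and let $\ket{0'}_k,\ket{1'}_k$ point along $\pm\bm u_k'$. With suitable phases,
\begin{equation}\label{rot}
\ket{0'}_k=\sqrt{a_k}\ket0_k+\sqrt{b_k}\ket1_k,\qquad \ket{1'}_k=-\sqrt{b_k}\ket0_k+\sqrt{a_k}\ket1_k .
\end{equation}
The products $\ket n$ and $\ket{m'}$, with $n,m\in\{0,1\}^A$, are eigenvectors of $H(h)$ and $H(h')$. Denote their energies by $E_n$ and $E_m'$, and their overlaps by $V_{mn}=\ip{m'}{n}$. We define
\begin{equation}\label{cdef}
c=\prod_{k\in A}\sqrt{\frac{1+|\cos[\theta_k(h)-\theta_k(h')]|}{2}},\qquad s=-\ln c^2,\qquad r=\max_{k\in A}\frac{b_k}{a_k}\le1 .
\end{equation}
Then $V_{nn}=c$ is the largest overlap, and $|V_{mn}|^2\le rc^2$ for $m\ne n$.

We call $(h,h')$ \emph{nonresonant} if, for every $N$ and every sector, the numbers $E_m'-E_n$ are all distinct. Equivalently, no nontrivial combination of the $\varepsilon_k(h)$ and $\varepsilon_k(h')$, $k\in A$, with coefficients in $\{0,\pm1\}$ vanishes. Such a condition is customary \cite{Campos}, and here it holds almost everywhere.

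To see this, write $h=\bar h+\delta$ and $h'=\bar h-\delta$, and suppose $\bar h\ne\cos\pi q$ for all rational $q\in(0,1)$. As functions of $\delta$, the energies $\varepsilon_k(h)$ and $\varepsilon_k(h')$ have square-root branch points at $\cos k-\bar h\pm i\gamma\sin k$ and $\bar h-\cos k\pm i\gamma\sin k$, respectively. Two of these points coincide only if $\bar h=0$ or $\bar h=\cos k$, which is excluded. A loop around one branch point changes the sign of exactly one function, so no nontrivial combination vanishes identically. Each combination is real analytic and hence has isolated zeros. For such $\bar h$, which include the critical value $1$, all but countably many $\delta$ are therefore nonresonant.

Within a sector we have
\begin{equation}\label{fourier}
F(t)=\sum_{m,n}\bra n\rho\ket{m'}\,V_{mn}\,e^{i(E'_m-E_n)t}.
\end{equation}
For a pure state $\psi$ and nonresonant fields, it follows that
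\begin{equation}\label{avg}
C(\psi)=\sum_{m,n}p'_m\,|V_{mn}|^2\,p_n,\qquad p_n=|\ip n\psi|^2,\quad p_m'=|\ip{m'}{\psi}|^2 .
\end{equation}
We write $C_*$ for the maximum of $C$ over all states of the sector. By convexity it is attained on a pure state. Since $W(t)$ is block diagonal, a state with weight $w_j$ in sector $j$ obeys $\sqrt C\le\sum_jw_j\sqrt{C_{*,j}}$. Bounds for single sectors thus give a bound for every state of the chain.

\section{DECOHERENCE PROCESS}\label{s3}

\subsection{Evolution from an arbitrary state}

\subsubsection{States that cause no decoherence}

Here we work out the criterion of Ref.~\cite{LCM} for the chain, without assuming nonresonance. If $|F(t)|=1$ for all $t$, then $W(t)$ acts as a phase $e^{i\varphi(t)}$ on the support of $\rho$. Moreover,
\[
W^\dagger\dot W=i(h-h')\,e^{iH(h)t}Me^{-iH(h)t}.
\]
For $\psi$ in the support, $e^{-iH(h)t}\psi$ is therefore an eigenvector of $M$ with eigenvalue $\dot\varphi/(h-h')$. This eigenvalue is continuous in $t$, hence constant. So the support lies in the span of common eigenvectors of $H(h)$ and $M$ with a single value of $M$.

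Let $\phi$ be the component of such an eigenvector in a sector with $A\neq\emptyset$. Put
\[
Z=\sum_{k\in A}\cos k\,\tau_k^z,\qquad P_j^\pm=\sum_{k\in A}\sin k\cos^jk\;\tau^\pm_k,\qquad \tau^\pm_k=\tfrac12(\tau_k^x\pm i\tau_k^y).
\]
Equation~\eqref{sector} reads $H(h)=e_0-hM+2Z-2\gamma(P_0^++P_0^-)$. The operator $Z$ preserves $M$, while $P^\pm_0$ raise and lower it. Hence $P_0^\pm\phi=0$ and $Z\phi\propto\phi$. From $[Z,P_j^\pm]=\pm2P_{j+1}^\pm$ we get $P_j^\pm\phi=0$ for all $j$. The numbers $\cos k$ are distinct, so inverting a Vandermonde matrix gives $\tau_k^\pm\phi=0$. Thus $\phi=(\tau_k^+\tau_k^-+\tau_k^-\tau_k^+)\phi=0$. Conversely, $W(t)=e^{i(h-h')m_0t}$ when $A=\emptyset$. We have proved the following.

\begin{theorem}\label{dark}
$|F(t)|=1$ for all $t$ if and only if $\rho$ is supported on sectors with all pairs blocked and a common value of $m_0$.
\end{theorem}

The fully blocked states with $m_0=0$ contain $N/2$ fermions and span a space of dimension $2^{N/2}$. For related field-independent eigenstates built from Bell pairs, see Ref.~\cite{zero}. No state of the paired sector is free of decoherence, so there the best preparation has to be found by optimization. From now on the fields are nonresonant.

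\subsubsection{The optimal state for any number of spins}

Equation~\eqref{avg} gives $C_*\le c^2$ at once. For a lower bound, take the cat state
\begin{equation}\label{cat}
\ket{\rm cat}=\frac{\ket{0}+\ket{0'}}{\sqrt{2(1+c)}},
\end{equation}
where $\ket0=\bigotimes_k\ket0_k$ and $\ket{0'}=\bigotimes_k\ket{0'}_k$. It has $p_0=p_0'=(1+c)/2$. The term $m=n=0$ of Eq.~\eqref{avg} gives $C({\rm cat})\ge c^2Q$, where $Q=(1+c)^2/4$.

For the matching upper bound, let $S,S'$ be sets of labels and let $V_{S'S}$ be the corresponding submatrix of $V$. The vectors $\ket n$, $n\in S$, and $\ket{m'}$, $m\in S'$, have a Gram matrix of norm $1+\|V_{S'S}\|$. This is also the norm of the sum of their projectors. With $p(S)=\sum_{n\in S}p_n$, we obtain the Landau--Pollak type inequality
\begin{equation}\label{LP}
p(S)+p'(S')\le1+\|V_{S'S}\| .
\end{equation}

Take $S=S'=\{m,n\}$. Splitting $V_{SS}$ into its diagonal and off-diagonal parts gives $\|V_{SS}\|\le c(1+\omega)$ with $\omega=\sqrt r$. For the chain we can take $\omega=r$. Indeed, if $m$ and $n$ differ in $j$ places, Eq.~\eqref{rot} gives $V_{nm}=(-1)^jV_{mn}$ and $|V_{mn}|\le c\,r^{j/2}$. The norm equals $(c^2+V_{mn}^2)^{1/2}$ for odd $j$ and $c+|V_{mn}|$ for even $j$. Both are at most $c(1+r)$.

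Arrange the numbers $(p_n+p_n')/2$ in decreasing order as $y_1\ge y_2\ge\dots$. They sum to one, and Eq.~\eqref{LP} gives
\[
y_1\le\frac{1+c}2,\qquad y_1+y_2\le Y:=\frac{1+c+\omega c}{2}.
\]
Since $\omega\le1$, we have $Y/2\le Q$. If $y_1\le Y/2$, then $\sum_iy_i^2\le y_1\le Q$. Otherwise we use
\[
\sum_iy_i^2\le y_1^2+y_2(1-y_1)\le y_1^2+(Y-y_1)(1-y_1).
\]
The right side is convex in $y_1$. It equals $Y/2$ at $y_1=Y/2$, and $Q+\omega c(1-c)/4$ at $y_1=(1+c)/2$. In both cases,
\begin{equation}
X:=\sum_np_np_n'\le\sum_iy_i^2\le Q+\frac{\omega c(1-c)}4 .
\end{equation}
Now separate the diagonal terms of Eq.~\eqref{avg}. Using $r\le\omega$ and $1-Q=(1-c)(3+c)/4$, we find
\[
\frac{C}{c^2}\le X+r(1-X)\le Q+\frac{\omega c(1-c)}{4}+r(1-Q)\le Q+\frac{\omega(1-c)(3+2c)}{4}.
\]
Finally $3+2c\le3(1+c)^2$, which gives the main estimate.

\begin{theorem}\label{opt}
For nonresonant fields, every $N$, and every sector with $A\ne\emptyset$,
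\begin{equation}\label{optbound}
\frac{c^2(1+c)^2}{4}\le C({\rm cat})\le C_*\le\frac{c^2(1+c)^2}{4}\,\big[1+3r(1-c)\big],
\end{equation}
and also $C_*\le c^2$.

More generally, take any two finite-dimensional Hamiltonians for which all $E_m'-E_n$ are distinct. Choose the labels and phases of their eigenvectors so that $V_{00}=c:=\max|V_{mn}|$, and let $r\le1$ satisfy $|V_{mn}|^2\le rc^2$ for $m\ne n$. Then the same bounds hold with $\sqrt r$ in place of $r$.
\end{theorem}

The second part holds because the chain entered the proof only through the improvement from $\omega=\sqrt r$ to $\omega=r$. It gives an analytical criterion of the kind sought in Ref.~\cite{LCM}, for the mean coherence: superpose the two closest eigenvectors of the conditional Hamiltonians. This choice is always within a factor of four of the optimum, and it becomes optimal as $r\to0$, in any dimension.

\subsubsection{The thermodynamic limit at any coupling}

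At intermediate coupling, or when $h$ and $h'$ lie on opposite sides of the critical point, $r$ need not be small. We show that the cat state is still optimal in the paired sector as $N\to\infty$.

Regard $r_k=b_k/a_k$ as a continuous function on $(0,\pi)$. It is positive, because $\theta_k(h)$ is strictly monotonic in $h$. It equals one only where
\[
(h-\cos k)(h'-\cos k)+\gamma^2\sin^2k=0 .
\]
This polynomial in $\cos k$ has linear coefficient $-(h+h')$. The case $h+h'=0$ is resonant, since $\varepsilon_k(-h)=\varepsilon_{\pi-k}(h)$. Hence $0<r_k<1$ except at two points at most.

We have $|V_{mn}|^2=c^2\prod_{k:\,m_k\ne n_k}r_k$. Fix $\zeta\in(0,1)$, and write $m\sim n$ when $|V_{mn}|^2\ge\zeta c^2$. Every label has the same number $\nu$ of neighbors. For any $q>0$, summing $(|V_{mn}|^2/\zeta c^2)^q$ over $m$ gives
\begin{equation}\label{nu}
\nu\le\zeta^{-q}\prod_k(1+r_k^q).
\end{equation}
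Put $\xi=\sqrt{c\nu}$. For a pure state define
\[
S=\Big\{n:\sum_{m\sim n}p'_m\ge\xi\Big\},\qquad S'=\Big\{m:\sum_{n\sim m}p_n\ge\xi\Big\}.
\]
Since $\sum_n\sum_{m\sim n}p_m'=\nu$, the set $S$ has at most $\nu/\xi$ elements, and so does $S'$. The Hilbert--Schmidt norm then gives $\|V_{S'S}\|\le c\nu/\xi=\xi$. By Eq.~\eqref{LP}, $p(S)p'(S')\le(1+\xi)^2/4$.

In $C/c^2$, the terms with $m\not\sim n$ contribute at most $\zeta$. Among the rest, those with $n\notin S$ contribute at most $\xi$, and so do those with $m\notin S'$. Therefore
\begin{equation}\label{cluster}
\frac14\le\frac{C_*}{c^2}\le\frac{(1+\xi)^2}{4}+2\xi+\zeta .
\end{equation}
Choose $\zeta=e^{-\alpha N}$. From Eq.~\eqref{nu} and $c=\prod_k(1+r_k)^{-1/2}$,
\[
\limsup_{N\to\infty}\frac{\ln\xi^2}{N}\le q\alpha+\frac1{2\pi}\int_0^\pi\Big[\ln(1+r_k^q)-\frac12\ln(1+r_k)\Big]dk .
\]
By dominated convergence the integral is negative for large $q$. Fix such a $q$, and then take $\alpha>0$ so small that the right side is negative. Both $\xi$ and $\zeta$ now decay exponentially, and Eq.~\eqref{cluster} yields the following.

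\begin{theorem}\label{thermo}
For fixed nonresonant $h,h'$ there is $\alpha'>0$ such that, in the paired sector,
\begin{equation}
C_*=\frac{c^2}{4}\big[1+O(e^{-\alpha'N})\big].
\end{equation}
The same formula holds for $C({\rm cat})$.
\end{theorem}

In particular the optimal decay exponent per spin is
\begin{equation}\label{kstar}
\kappa_*=-\lim_{N\to\infty}\frac{\ln C_*}{N}=-\frac1{2\pi}\int_0^\pi\ln a_k\,dk>0 .
\end{equation}

\subsection{Evolution from separable states}

The ground state and the vacuum are products over the pairs. So is every state obtained from them by quenches or ramps of the parameters of the chain. For a pure product state with Bloch vectors $\bm v_k$, Eq.~\eqref{avg} factorizes:
\begin{equation}\label{prod}
C=\prod_kC_k,\qquad C_k=\tfrac12\big[1+(a_k-b_k)(\bm v_k\cdot\bm u_k)(\bm v_k\cdot\bm u_k')\big].
\end{equation}
The quadratic form $(\bm v\cdot\bm u_k)(\bm v\cdot\bm u'_k)$ has eigenvalues $a_k$, $0$ and $-b_k$. Since $b_k(a_k-b_k)\le1/8$, we get
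\begin{equation}\label{Ck}
\tfrac7{16}\le C_k\le a_k-\tfrac12b_k(a_k-b_k).
\end{equation}
The upper bound is attained when $\bm v_k$ bisects $\bm u_k$ and $\bm u'_k$.

Next let a pure state factorize into blocks $B$ of at most $d$ pairs. Again $C$ factorizes, and Theorem~\ref{opt} applies to each block, with $s_B=\sum_{k\in B}\ln(1+r_k)\le dr$. We use the identity
\begin{equation}\label{cosh}
\frac{c^2(1+c)^2}{4}=e^{-3s/2}\cosh^2\frac s4 ,
\end{equation}
together with $\ln\cosh x\le x^2/2$ and $1-e^{-s_B/2}\le s_B/2$. They give $\ln C_B\le-\frac32s_B+\frac1{16}s_B^2+\frac32rs_B$. Summing over the blocks, and using convexity for mixtures, we arrive at the following.

\begin{theorem}\label{sep}
For nonresonant fields, the maximum of $C$ over the states of a sector that are separable between the pairs is
\begin{equation}
C_{\rm sep}=\prod_{k\in A}\big[a_k-\tfrac12b_k(a_k-b_k)\big].
\end{equation}
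Every mixture of pure states that factorize into blocks of at most $d$ pairs satisfies
\begin{equation}
-\ln C\ge s\Big[\frac32-\Big(\frac d{16}+\frac32\Big)r\Big].
\end{equation}
\end{theorem}

At fixed fields in the paired sector, $C_{\rm sep}/C_*$ is thus exponentially small in $N$. The cat state has $-\ln C\le s+\ln4$. For small $r$, lowering the coefficient of $s$ below $3/2$ by a fixed amount requires entanglement among at least of order $1/r$ pairs.

\subsection{Evolution from the cat state}

A long-time mean could be dominated by rare, late revivals. We now show that the advantage of the cat state appears at finite times. Put $z_k=e^{-4i\varepsilon_k(h)t}$ and $z_k'=e^{4i\eta_k\varepsilon_k(h')t}$. In the paired sector, up to a phase,
\[
W(t)=\bigotimes_k\big(\ket{0'}\bra{0'}+z_k'\ket{1'}\bra{1'}\big)_k\big(\ket0\bra0+z_k\ket1\bra1\big)_k .
\]
Evaluating the four matrix elements between $\ket0$ and $\ket{0'}$ with Eq.~\eqref{rot} gives
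\begin{equation}\label{Fcat}
|F_{\rm cat}(t)|=\frac{c}{2(1+c)}\bigg|1+\prod_k\frac{a_k+b_kz_k}{\sqrt{a_k}}+\prod_k\frac{a_k+b_kz_k'}{\sqrt{a_k}}+\prod_k\big[a_k+b_k(z_k+z_k'-z_kz_k')\big]\bigg| .
\end{equation}

Each factor has the form $f_k=\sum_{m,n=0}^1f_{mn}(k)\,z_k^n(z_k')^m$, with bounded, piecewise continuous coefficients. Let $\mu_k=\sum_{m,n}|f_{mn}(k)|^2$, and suppose that it is bounded away from zero. From $\ln x\le x-1$ we obtain, at fixed $t$,
\begin{equation}\label{tangent}
\limsup_{N\to\infty}\frac1N\sum_k\ln|f_k|^2\le\frac1{2\pi}\int_0^\pi\ln\mu_k\,dk+\frac1{2\pi}\int_0^\pi\Big(\frac{|f_k|^2}{\mu_k}-1\Big)dk .
\end{equation}
The last term is a finite sum of oscillatory integrals over the intervals on which $\eta_k$ is constant. Their phases are $4t[j\varepsilon_k(h)+j'\varepsilon_k(h')]$, with $j,j'\in\{0,\pm1\}$ not both zero. Each bracket is real analytic on $(0,\pi)$. It is not constant, since equality of its values at two allowed momenta would be a resonance. Its stationary points are therefore isolated. After removing small neighborhoods of these points and of the endpoints, we can use the bracket as integration variable. The Riemann--Lebesgue lemma then shows that the last term of Eq.~\eqref{tangent} tends to zero as $t\to\infty$.

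For the first two products in Eq.~\eqref{Fcat}, $\mu_k=1-b_k(a_k-b_k)/a_k$. For the third, $\mu_k=1-2b_k(a_k-b_k)$. Both expressions are at least $1/2$, and both are less than one almost everywhere. For large fixed $t$, all three products are therefore exponentially small in $N$. Equation~\eqref{tangent} also applies to the factors of $F$ for a pure product state, for which $\mu_k=C_k$. This proves the following.

\begin{theorem}\label{finite}
For fixed nonresonant $h,h'$ there is a time $t_0$, depending only on $h,h',\gamma$, such that
\begin{equation}
\lim_{N\to\infty}\frac{|F_{\rm cat}(t)|^2}{C_*}=1\qquad\text{for every }t\ge t_0 .
\end{equation}
For a pure product state with $\bm v_k$ a fixed continuous function of $k$, the ratio $|F(t)|/|F_{\rm cat}(t)|$ is exponentially small in $N$ at every sufficiently large fixed $t$.
\end{theorem}

The long-time limit is nevertheless needed in the upper bounds of Theorems \ref{opt} and \ref{thermo}. To see this, let $4$ divide $N$, and join neighboring pseudospins into $N/4$ singlets. Write $W=\bigotimes_kW_k$ with $W_k\in SU(2)$. The singlet on $k$ and $\tilde k=k+2\pi/N$ contributes the factor $\frac12\mathrm{Tr}(W_kW_{\tilde k}^\dagger)=1-\frac12\|W_k-W_{\tilde k}\|^2$. Equation~\eqref{sector} gives $\|W_k-W_{\tilde k}\|\le8\pi\max(1,\gamma)\,t/N$, so
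\begin{equation}
|F(t)|\ge1-8\pi^2\max(1,\gamma^2)\,t^2/N .
\end{equation}
This paired state postpones decoherence for times of order $\sqrt N$, whatever the coupling and the field.

\subsection{Evolution from the ground state and the vacuum}

We now take $h=\lambda+\delta$ and $h'=\lambda-\delta$ with $\delta=\sum_ig_i>0$. This describes the coherence between $\ket{0\dots0}$ and $\ket{1\dots1}$. Limits in $\delta$ are taken through nonresonant values at fixed $\lambda$ and $\gamma$. Equation~\eqref{prod} becomes
\begin{equation}\label{beta}
C_k=\tfrac12\big\{1+\cos[\theta_k(h)-\theta_k(h')]\cos[\theta_k(h)-\beta_k]\cos[\theta_k(h')-\beta_k]\big\},
\end{equation}
where $\beta_k=\theta_k(\lambda)$ for the ground state and $\beta_k=0$ for the vacuum. Let $\kappa_G$ and $\kappa_V$ be the corresponding values of the exponent $-\frac1{2\pi}\int_0^\pi\ln C_k\,dk$. We also put
\[
\kappa_0=-\frac1{2\pi}\int_0^\pi\ln\frac{1+\cos^2\theta_k(\lambda)}{2}\,dk>0 .
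\]

\subsubsection{Weak coupling case}

For the vacuum, Eq.~\eqref{beta} and dominated convergence give $\kappa_V\to\kappa_0$ as $\delta\to0$. The long-time loss of coherence thus stays extensive, however weak the coupling.

\paragraph{At the quantum critical point.}
Let $\lambda=1$ and $k=\delta x/\gamma$. As $\delta\to0$ at fixed $x$, the angles $\theta_k(h)$, $\theta_k(h')$ and $\theta_k(1)$ tend to $\arctan x$, $\pi-\arctan x$ and $\pi/2$. Hence
\[
a_k\to\frac{\max(1,x^2)}{1+x^2},\qquad C_k\to\frac{2x^4+x^2+1}{2(1+x^2)^2}\quad\text{for the ground state}.
\]
For fields within $1/2$ of the critical value, $|\partial_h\theta_k|\le1/\varepsilon_k\le{\rm const}/k$. Together with Eq.~\eqref{Ck}, this bounds $-\ln a_k$ and $-\ln C_k$ by ${\rm const}\cdot\min(1,x^{-2})$. We may therefore pass to the limit under the integrals.

For $\kappa_*$ we need
\[
\int_0^1\ln(1+x^2)\,dx+\int_1^\infty\ln(1+x^{-2})\,dx=\pi-2 .
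\]
For $\kappa_G$, write $x^4+x^2/2+1/2=(x^2+w^2)(x^2+\bar w^2)$ with $\mathrm{Re}\,w>0$, so that $(w+\bar w)^2=\frac12+\sqrt2$. Then use $\int_0^\infty\ln[(x^2+1)/(x^2+w^2)]\,dx=\pi(1-w)$. The results are
\begin{equation}
\kappa_*\sim\frac{\pi-2}{2\pi}\,\frac\delta\gamma,\qquad
\kappa_G\sim\Big(1-\frac12\sqrt{\tfrac12+\sqrt2}\Big)\frac\delta\gamma .
\end{equation}
Here $\eta_k=-1$ for $x<1$. The optimal cat therefore combines the ground state of $H(h)$ with an excited state of $H(h')$.

\paragraph{Away from the quantum critical point.}
For $|\lambda|\ne1$ the energies $\varepsilon_k$ are bounded below, and $\partial_h\theta_k=-\gamma\sin k/\varepsilon_k^2$. The axes $\bm u_k,\bm u'_k$ lie on opposite sides of the Bloch vector of the ground state. They make angles $\phi_k[1+O(\delta)]$ with it, where $\phi_k=\delta\gamma\sin k/\varepsilon_k(\lambda)^2$. Expanding the cosines gives $-\ln a_k=\phi_k^2$ and $-\ln C_k=\frac32\phi_k^2$, with relative errors $O(\delta)$ uniform in $k$. In particular $r=O(\delta^2)$. By Eqs.~\eqref{optbound} and \eqref{cosh}, uniformly in $N$,
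\begin{equation}\label{weak}
\begin{gathered}
s=\delta^2\sum_k\frac{\gamma^2\sin^2k}{\varepsilon_k(\lambda)^4}\,[1+O(\delta)],\\
\ln C({\rm ground})=-\tfrac32s\,[1+O(\delta)],\qquad C_*=e^{-3s/2}\cosh^2(s/4)\,[1+O(\delta^2)].
\end{gathered}
\end{equation}

\subsubsection{Strong coupling case}

As $\delta\to\infty$ we have $\theta_k(h)\to0$ and $\theta_k(h')\to\pi$, so Eq.~\eqref{beta} gives $\kappa_G\to\kappa_0$. The axes $\bm u_k,\bm u_k'$ now lie on opposite sides of the Bloch vector of the vacuum, at angles $(\gamma\sin k/\delta)[1+O(\delta^{-1})]$. The previous expansion, with $\sum_k\sin^2k=N/4$, gives uniformly in $N$
\begin{equation}\label{strong}
\begin{gathered}
s=\frac{N\gamma^2}{4\delta^2}\,[1+O(\delta^{-1})],\\
\ln C({\rm vacuum})=-\tfrac32s\,[1+O(\delta^{-1})],\qquad C_*=e^{-3s/2}\cosh^2(s/4)\,[1+O(\delta^{-2})].
\end{gathered}
\end{equation}

There is also a bound valid at all times. Precession moves a Bloch vector by at most twice its angle to the axis. For the vacuum, each pair therefore contributes at least $\cos\{(2\gamma\sin k/\delta)[1+O(\delta^{-1})]\}$ to $|F|$, and so
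\[
\ln|F(t)|^2\ge-4s\,[1+O(\delta^{-1})]\qquad\text{for all }t .
\]
The absence of decoherence reported in Refs.~\cite{Hu,Kenfack} thus holds precisely when $N\gamma^2/\delta^2\to0$. When $N\gamma^2/\delta^2\to\infty$, $C$ tends to zero for every state of the paired sector. Table~\ref{tab} collects the exponents.

\begin{table}[h]
\caption{Leading behavior of $-\lim_{N\to\infty}N^{-1}\ln C$, with $\chi=\frac1{2\pi}\int_0^\pi\gamma^2\sin^2k\,\varepsilon_k(\lambda)^{-4}dk$. Smaller is better.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Regime & Optimum & Ground state & Vacuum\\ \hline
$\delta\to0$, $\lambda=1$ & $0.182\,\delta/\gamma$ & $0.308\,\delta/\gamma$ & $\kappa_0$\\
$\delta\to0$, $|\lambda|\ne1$ & $\chi\delta^2$ & $\frac32\chi\delta^2$ & $\kappa_0$\\
$\delta\to\infty$ & $\gamma^2/(4\delta^2)$ & $\kappa_0$ & $3\gamma^2/(8\delta^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

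\section{APPLICATIONS: QUANTUM CORRELATIONS}\label{s4}

Let $R\ge2$ and $g_i=g$. Let the central spins interact through any Hamiltonian that commutes with $\sum_i\sigma_i^z$, such as the XXZ model with DM interaction of Ref.~\cite{Kenfack}. Then $\ket{0\dots0}$ and $\ket{1\dots1}$ are eigenvectors of this Hamiltonian. The GHZ state keeps its two populations $1/2$, and its off-diagonal element has modulus $|F(t)|/2$, with $\delta=Rg$.

Across any bipartition, the partial transpose has eigenvalues $\frac12,\frac12,\pm\frac12|F|$, and the others vanish. The negativity, normalized as the trace norm minus one, is $\mathcal N(t)=|F(t)|$. Its time mean $\overline{\mathcal N}$ is at most $\sqrt C$. It is also at least the modulus of any coefficient in Eq.~\eqref{fourier}. For the cat state the coefficient with $m=n=0$ equals $c(1+c)/2$. Maximizing over the paired sector, we obtain
\begin{equation}
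\frac{c(1+c)}2\le\max_\rho\overline{\mathcal N}\le\frac{c(1+c)}{2}\sqrt{1+3r(1-c)} .
\end{equation}
At fixed fields, Theorem~\ref{thermo} gives $\max_\rho\overline{\mathcal N}\sim c/2$ as $N\to\infty$. By Theorem~\ref{finite}, the cat state yields this value at every fixed $t\ge t_0$. Separable preparations give at most $\sqrt{C_{\rm sep}}$, which is exponentially smaller.

For $R=3$, the genuine tripartite discord of this state is given in Ref.~\cite{Kenfack} as
\[
\mathcal D=\frac{1+|F|}{2}\log_2(1+|F|)+\frac{1-|F|}{2}\log_2(1-|F|)=\frac1{\ln2}\sum_{j\ge1}\frac{|F|^{2j}}{2j(2j-1)} .
\]
The series shows that $|F|^2/(2\ln2)\le\mathcal D\le|F|^2$. The largest mean discord therefore lies between $C_*/(2\ln2)$ and $C_*$, and its decay exponent is exactly $\kappa_*$.

Finally, suppose that the chain can be prepared outside the paired sector, in the fully blocked space with $m_0=0$. This space is invariant under $H(\lambda)$, and $M$ vanishes on it. The central spins then evolve as if isolated, for all $g_i$ and $\lambda$. With this preparation, the protection found in Ref.~\cite{Kenfack} for the W state extends to every state of the central spins.

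\section{CONCLUSION}\label{s5}

We have optimized the decoherence induced by an XY chain over its initial state. The only perfect preparations have every momentum pair singly occupied. In the sector of the ground state and the vacuum, the best mean coherence is given by Eq.~\eqref{main}, and a superposition of two eigenstates reaches it asymptotically, within a finite time.

The result explains the exchange of roles observed in Ref.~\cite{Kenfack}. The best separable state bisects the two precession axes of each pair. To leading order this is the ground state at weak noncritical coupling and the vacuum at strong coupling. In both regimes its decay exponent is $3/2$ times the optimal one, and only entanglement among many pairs can close the gap.

Our optimality statements concern the time mean and nonresonant fields. We have not determined the exact optimum for the worst-case criterion of Ref.~\cite{LCM}, nor the cost of preparing the cat state.

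\end{document}
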